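\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dn}[1]{#1^{\downarrow}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Universally-Optimal Distributed Exact Min-Cut from Subtree Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghaffari and Zuzic [PODC'22] that the exact weighted min-cut can be computed in $\poly(\log n)$ Minor-Aggregation rounds. This yields a universally near-optimal distributed algorithm wherever low-congestion shortcuts can be constructed efficiently. The proof also recovers their deterministic algorithms for the minimum 2-respecting cut, which take $\tO(D+\sqrt n)$ rounds on general graphs and $\tO(D)$ rounds on excluded-minor graphs.

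\smallskip

The main step is to guess, within a factor of two, the weight that covers both tree edges of the optimal cut, and to contract every tree edge whose own cut is at least four times the guess. After this contraction, the possible partners of a whole tree path lie on just three paths. The resulting algorithm aggregates only sums and minima, and its only tree primitive is the subtree sum. It needs no virtual nodes, centroid recursion, LCA labels, heavy-hitter sketches or edge coloring.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{minimum cut} of a weighted graph is a cheapest set of edges whose deletion disconnects the graph. In a communication network it marks the weakest spot, and one would like the network to find it on its own. Ghaffari and Zuzic~\cite{GZ22} showed that this is no harder, up to polylogarithmic factors, than adding up numbers within disjoint connected parts of the network. This paper gives a simpler proof of their result. We first describe the setting.

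\paragraph{Model.} We work in the CONGEST model. The network is a connected graph $G=(V,E)$ with $n\ge2$ nodes and hop-diameter $D$. Nodes have distinct $O(\log n)$-bit IDs, and edges have positive integer weights bounded by $\poly(n)$. In each synchronous round, every edge carries $O(\log n)$ bits in each direction. A node starts out knowing its incident edges. It must end up knowing the value of the computed cut and which of its edges cross it. Randomized algorithms must succeed with high probability (w.h.p.), and $\tO(\cdot)$ hides $\poly(\log n)$ factors.

\paragraph{State of the art on distributed min-cut.} Ghaffari and Kuhn~\cite{GK13} obtained a $(2+\varepsilon)$-approximation in $\tO(D+\sqrt n)$ rounds, and Nanongkai and Su~\cite{NS14} lowered the factor to $1+\varepsilon$. Exact algorithms with sublinear round complexity came first for unweighted graphs~\cite{DHNS19,GNT20}. Dory, Efron, Mukhopadhyay and Nanongkai~\cite{DEMN21} then solved the exact weighted problem in $\tO(D+\sqrt n)$ rounds, which matches the worst-case lower bound~\cite{DS12,GK13}.

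\paragraph{Shortcuts and universal optimality.} Many networks allow much faster algorithms than the worst case does. The relevant parameter is the \emph{shortcut quality} $\SQ(G)$ of Ghaffari and Haeupler~\cite{GH16}. It is the least $q$ such that every partition of $V$ into connected parts $V_i$ admits subgraphs $H_i$ with each $G[V_i]\cup H_i$ of diameter at most $q$ and each edge in at most $q$ of the $H_i$. In particular, $\SQ(G)\ge D$. Haeupler, Wajc and Zuzic~\cite{HWZ21} proved that, on every network $G$, every correct min-cut algorithm needs $\widetilde\Omega(\SQ(G))$ rounds for some choice of weights, even if the topology is known. An algorithm that meets this bound is \emph{universally optimal}.

\paragraph{The Minor-Aggregation model.} This model, due to Zuzic, Goranci, Ye, Haeupler and Sun~\cite{ZGYHS22}, separates the design of an algorithm from the construction of shortcuts. An algorithm may contract edges at no cost, but a node hears only an aggregate of what is sent to it. Ghaffari and Zuzic proved their theorem by solving min-cut in $\tO(1)$ rounds of this model, and we do the same.

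\paragraph{Our contribution.} We give a new proof of the main theorem of~\cite{GZ22}, and of the deterministic result on which it rests.

\begin{theorem}\label{thm:main}
The exact weighted min-cut can be computed w.h.p.\ in $\tO(1)$ Minor-Aggregation rounds. Consequently, it has randomized CONGEST algorithms with the following round complexities:
\begin{itemize}\setlength\itemsep{0em}
\item $\tO(D)$ if $G$ excludes a fixed minor, which is universally optimal;
\item $\tO(\SQ(G))$ if all nodes know the topology, which is universally optimal;
\item $2^{O(\sqrt{\log n})}$ if $G$ has mixing time $2^{O(\sqrt{\log n})}$;
\item $n^{o(1)}$ if $\SQ(G)\le n^{o(1)}$;
\item $\tO(D+\sqrt n)$ on every graph.
\end{itemize}
\end{theorem}

A cut \emph{2-respects} a spanning tree if it contains one or two of the tree's edges.

\begin{theorem}\label{thm:two}
Given any spanning tree $T$ of $G$, a minimum cut among those that 2-respect $T$ can be computed deterministically in $\tO(1)$ Minor-Aggregation rounds. In deterministic CONGEST this takes $\tO(D+\sqrt n)$ rounds in general, and $\tO(D)$ rounds if $G$ excludes a fixed minor.
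\end{theorem}

The proof in~\cite{GZ22} is the simplest earlier one that we know. It reduces trees to subtree instances by a centroid recursion, and subtree instances to stars by a heavy-light decomposition. It then reduces stars to pairs of paths, using heavy-hitter sketches, an $O(\log n)$ bound on the degree of an ``interest graph'', and an edge coloring of that graph. Both of its recursions build cut-equivalent graphs with virtual nodes. This calls for an extension of the model, and for care that the simulation overheads do not multiply.

Our 2-respecting algorithm only ever contracts edges of the given tree. It consists of three nested loops of length $O(\log n)$ around one matrix search. We use no lemma of~\cite{GZ22}. The upper bounds rely on two external inputs, both also used there: Karger's sampling theorem and the known algorithms for part-wise aggregation.

\paragraph{Other related work on exact min-cut.} The reduction to 2-respecting cuts is due to Karger~\cite{Kar00}. The two structural facts that we use about such cuts were found by Mukhopadhyay and Nanongkai~\cite{MN20}, whose algorithm was streamlined by Gawrychowski, Mozes and Weimann~\cite{GMW21}. Other simple sequential algorithms appear in~\cite{BLS20,GMW20}. Two recent preprints~\cite{GH26,NM26} announce linear-time sequential algorithms for min-cut and 2-respecting cuts. We do not use these and have not compared techniques with them in detail. What we claim is a simpler distributed proof.

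\section{An Overview of the Method}\label{sec:overview}

Suppose that the optimal cut contains two tree edges and is cheaper than every cut containing only one. A graph edge \emph{covers} the tree edges on the tree path between its endpoints.

\paragraph{Making the tree light.} (Section~\ref{sec:cov}) More than half of the weight that covers either optimal edge also covers the other~\cite{MN20}. We guess a power of two $\tau$ such that this shared weight lies in $[\tau,2\tau)$. Each optimal edge is then covered by weight less than $4\tau$, so we may contract all tree edges that are covered by more. From here on, both pruning steps use the same observation: a total below $4\tau$ has room for at most three disjoint shares of size $\tau$.

\paragraph{Path-to-path 2-respecting min-cut.} (Section~\ref{sec:pp}) The cuts with one edge on each of two paths form a Monge matrix~\cite{MN20}, which we search by divide and conquer. The recursion follows~\cite{GZ22}, as does the observation that a subproblem with no edge between its two paths is trivial. The difference is that a subproblem sees the rest of the graph only through one number per row and one per column. Hence no auxiliary graph is built.

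\paragraph{Path-to-forest 2-respecting min-cut.} (Section~\ref{sec:pf}) Next, one edge lies on a path and the other lies anywhere in a forest. In a light tree, the subtrees of the forest that share weight $\tau$ with the path have at most three minimal members. Three path-to-path searches therefore suffice. This adapts the fact that the partners of a single edge lie on a path~\cite{MN20,GMW21}. The common threshold $\tau$ makes it apply to a whole path at once.

\paragraph{Final step: general trees.} (Section~\ref{sec:general}) We guess the size of the larger of the two subtrees below the optimal edges. The maximal subtrees of at most about this size are disjoint \emph{pieces}, and the first optimal edge lies on a known path in its piece, the \emph{spine}. If the second edge is in another piece, that piece finds the first one as a weighted quantile of its neighbors. If it is in the same piece, a dyadic split of the spine separates the two edges.

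\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.} Contractions keep parallel edges and discard loops. The symbol $n$ always refers to the original network, and $W\le\poly(n)$ is its total weight. For disjoint node sets $X,Y$, let $w(X,Y)$ be the weight of the edges between them, and let $\cut(X)=w(X,V\setminus X)$. Then
\begin{equation}\label{eq:union}
\cut(X\cup Y)=\cut(X)+\cut(Y)-2w(X,Y).
\end{equation}
For a path $P=(p_1,\dots,p_k)$ we write $P_{\le a}=\{p_1,\dots,p_a\}$, and similarly $P_{<a}$ and $P_{>a}$.

\medskip
\noindent\textbf{Rooted trees.} The spanning tree $T$ has a root $r$. The set of descendants of $v$, including $v$, is $\dn v$. For $v\ne r$, the edge from $v$ to its parent has the two \textbf{sides} $\dn v$ and $V\setminus\dn v$. The \textbf{links} of a descending path $s_1,\dots,s_k$ are the sets $\dn{s_i}\setminus\dn{s_{i+1}}$ for $i<k$, together with $\dn{s_k}$. They are the components that remain when the edges of the path are deleted from $T[\dn{s_1}]$. Contracting each link to a node leaves a path, whose prefixes, read from the bottom, are the sets $\dn{s_i}$.

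\subsection{Pieces and spines}

We group nodes by the logarithm of their subtree size, as in the centroid paths of Cole and Vishkin~\cite{CV88}.

\begin{definition}
For $0\le j\le\log_2 n$, the \textbf{$j$-pieces} are the components of the subgraph of $T$ induced by $\{v\ne r:|\dn v|<2^{j+1}\}$. The \textbf{spine} of a $j$-piece is the set of its nodes $v$ with $|\dn v|\ge2^j$.
\end{definition}

\begin{fact}\label{fact:spine}
Each $j$-piece is the full subtree of its top node. Its spine is empty or is a descending path starting at that node. Every $u\neq r$ lies on a spine for $j=\lfloor\log_2|\dn u|\rfloor$.
\end{fact}
\begin{proof}
Subtree sizes decrease along descending paths, and a node with two children of size at least $2^j$ has size more than $2^{j+1}$.
\end{proof}

\subsection{Cut values, cover values and light trees}\label{sec:cov}

For distinct $u,v\ne r$, let $\Cut(v)=\cut(\dn v)$ and $\Cut(u,v)=\cut(\dn u\sd\dn v)$. These are the values of all the cuts with exactly one and exactly two tree edges. Let $\Cov(u,v)$ be the weight of the edges that cross both the cut of $\dn u$ and the cut of $\dn v$. Explicitly,
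\begin{equation}\label{eq:cov}
\Cov(u,v)=\begin{cases}w(\dn u,\dn v)&\text{if }\dn u\cap\dn v=\emptyset,\\ w(V\setminus\dn u,\dn v)&\text{if }\dn v\subset\dn u.\end{cases}
\end{equation}
We call $T$ \textbf{$\tau$-light} if $\Cut(v)<4\tau$ for all $v\ne r$. The next fact will let us work with light trees only.

\begin{fact}\label{fact:scale}
If $\Cut(u,v)<\min\{\Cut(u),\Cut(v)\}$, then some power of two $\tau\in[1,W]$ satisfies $\Cov(u,v)\ge\tau$ and $\Cut(u),\Cut(v)<4\tau$.
\end{fact}
\begin{proof}
We have $\Cut(u,v)=\Cut(u)+\Cut(v)-2\Cov(u,v)$. So, as observed in~\cite{MN20}, both $\Cut(u)$ and $\Cut(v)$ are less than $2\Cov(u,v)$. Choose $\tau$ with $\tau\le\Cov(u,v)<2\tau$.
\end{proof}

\subsection{The distributed Minor-Aggregation model}

\begin{definition}[\cite{ZGYHS22}]
Nodes and edges are processors. Each node knows its ID, and each edge knows its weight and the IDs of its endpoints. A round has three steps.
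\begin{itemize}\setlength\itemsep{0em}
\item \textbf{Contraction.} Every edge decides whether to be contracted in this round. The components formed by the contracted edges are the \emph{supernodes}.
\item \textbf{Consensus.} Every node supplies a value, and learns the aggregate of the values in its supernode.
\item \textbf{Aggregation.} Every edge between different supernodes learns their two aggregates and supplies a value to each of them. Every node learns the aggregate of the values supplied to its supernode.
\end{itemize}
\end{definition}

In this paper a value is always a list of $\tO(1)$ integers of $O(\log n)$ bits, and each coordinate is aggregated by sum or by minimum. We use the model in three ways, all immediate from the definition.
\begin{itemize}\setlength\itemsep{0em}
\item \textbf{Edge steps.} In a round without contractions, each edge reads a message from both endpoints, and each node learns the sum or minimum of numbers computed by its edges. For example, $v$ learns $w(v,X)$ whenever the two messages determine whether the other endpoint is in $X$.
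\item \textbf{Regions.} A \emph{region} is a node set that induces a connected subgraph of $G$, and whose nodes know a label identifying it. Disjoint regions can all compute sums and minima, and hence broadcast, in $O(1)$ rounds. The components of any marked subgraph can label themselves by their smallest ID.
\item \textbf{Contracted graphs.} An algorithm for $G/F$ runs on $G$ by contracting $F$ in every round. All members of a contracted node keep its state, and the one with the smallest ID supplies its values.
\end{itemize}
Our subroutines take a family of instances in disjoint regions and perform each step for all instances at once. The next two lemmas have short proofs, given in Appendix~\ref{app}.

\begin{lemma}[Subtree sums]\label{lem:sums}
Suppose that a forest in $G$ is marked, each of its trees has a marked root, and each node holds an $O(\log n)$-bit integer. In $O(\log^2n)$ deterministic rounds, every node learns its parent edge and the sum over its subtree.
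\end{lemma}

A path is stored by marking its edges and its last node. By rooting it there, Lemma~\ref{lem:sums} computes prefix sums along it, and in particular the index of each node. The lemma also gives the sizes $|\dn v|$, and thus the pieces, the spines and their links.

In \textbf{part-wise aggregation}, $V$ is partitioned into connected parts, and every node knows the ID of a leader of its part. Every node must learn the sum or minimum of the $O(\log n)$-bit integers held in its part.

\begin{lemma}[Simulation in CONGEST]\label{lem:sim}
If part-wise aggregation on $G$ takes $q$ CONGEST rounds, then a Minor-Aggregation round takes $\tO(q)$ CONGEST rounds. The reduction is deterministic.
\end{lemma}

\begin{theorem}[Prior work]\label{thm:pa}
Part-wise aggregation can be solved deterministically in $\tO(D+\sqrt n)$ CONGEST rounds on every graph~\cite{GH16,HHW18}, and in $\tO(D)$ rounds on graphs excluding a fixed minor~\cite{HHW18,GH21}. It can be solved w.h.p.\ in $\tO(\SQ(G))$ rounds if the topology is known~\cite{HWZ21}, in $2^{O(\sqrt{\log n})}$ rounds if the mixing time is $2^{O(\sqrt{\log n})}$~\cite{GKS17,GL18}, and in $\poly(\SQ(G))\cdot n^{o(1)}$ rounds on every graph~\cite{HRG22}.
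\end{theorem}

\subsection{Tree packing}

We use the standard greedy packing on a sampled graph~\cite{PST95,Kar00,TK00}, and include its analysis for completeness.

\begin{theorem}[Karger~\cite{Kar99}]\label{thm:sample}
For every constant $\kappa>0$ there is a constant $C$ with the following property. Take an $n$-node unweighted multigraph with min-cut value $\lambda$, and keep each edge independently with probability $p\ge C\ln n/\lambda$. With probability at least $1-n^{-\kappa}$, every cut keeps between $0.99p$ and $1.01p$ times its number of edges.
\end{theorem}

\begin{lemma}\label{lem:pack}
In $\tO(1)$ randomized Minor-Aggregation rounds, one can compute $\tO(1)$ spanning trees of $G$ such that, w.h.p., a minimum cut 2-respects one of them.
\end{lemma}
\begin{proof}
\textbf{Algorithm.} View each edge $e$ as $w(e)$ parallel unit edges. For each $p=2^{-i}$ with $0\le i\le\lceil\log_2W\rceil$, sample a graph $H$ by keeping every unit edge with probability $p$. If $H$ is connected, build $N=\Theta(\log^2n)$ trees in turn. Each is a minimum spanning tree of $H$ with respect to the \emph{load}, the number of earlier trees that use a unit edge. Bor\r{u}vka's algorithm finds it in $O(\log n)$ rounds, with every edge of $G$ offering its least loaded sampled copy.

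\smallskip\noindent\textbf{Correctness analysis.} Fix a minimum cut of $G$, of value $\lambda$. Consider the smallest of our values $p$ with $p\lambda\ge C\ln n$, or $p=1$ if there is none. Let $\mu$ be the min-cut value of $H$, and let $K$ be the number of edges of $H$ in the fixed cut. W.h.p., $\mu>0$, $K\le1.03\mu$ and $K=O(\log n)$.

Give each edge of $H$ the cost $1.1^{\mathrm{load}}$, and let $\Phi$ be the total cost. The next tree is also minimum for these costs. If the edges of cost at most $\theta$ form $c$ components, then the tree has $c-1$ edges of cost above $\theta$. When $c\geq2$, the graph $H$ has at least $c\mu/2$ such edges. Integrating over $\theta\ge0$, the tree costs at most $2\Phi/\mu$, so adding it multiplies $\Phi$ by at most $1+0.2/\mu$.

At the end $\Phi\le We^{0.2N/\mu}$, so every load is at most $11\ln W+2.1N/\mu$. The $N$ trees thus cross the fixed cut at most $11K\ln W+2.2N$ times in total. This is less than $3N$ once $N\ge14K\ln W$.
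\end{proof}

All algorithms from here on are deterministic Minor-Aggregation algorithms.

\section{Warm-up: 1-Respecting Cuts}\label{sec:one}

\begin{lemma}\label{lem:prefix}
Given node-disjoint paths in $G$, every node $p_a$ of every path $P$ can learn $\cut(P_{\le a})$ in $\tO(1)$ rounds.
\end{lemma}
\begin{proof}
By~\eqref{eq:union}, $\cut(P_{\le a})=\sum_{i\le a}\bigl(\cut(\{p_i\})-2w(p_i,P_{<i})\bigr)$. Once the nodes know their paths and indices, an edge step computes the summands. A prefix sum adds them up.
\end{proof}

\begin{lemma}\label{lem:one}
Every node $v\ne r$ can learn $\Cut(v)$ in $\tO(1)$ rounds.
\end{lemma}
\begin{proof}
For each $j$, contract the links of the spines of all $j$-pieces, and apply Lemma~\ref{lem:prefix} to the resulting paths, read from the bottom. By Fact~\ref{fact:spine}, every $\dn v$ occurs as a prefix for some $j$.
\end{proof}

\section{Path-to-Path 2-Respecting Min-Cut}\label{sec:pp}

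This section searches the cuts that have one edge on each of two paths. We state the task as a matrix problem, in a form that is closed under taking subproblems.

\begin{definition}
A \textbf{path-to-path instance} consists of a region $R$, node-disjoint paths $P=(p_1,\dots,p_k)$ and $Q=(q_1,\dots,q_\ell)$ in $R$ with $k\ge0$ and $\ell\ge1$, and $O(\log n)$-bit integers $\alpha(0),\dots,\alpha(k)$ and $\beta(1),\dots,\beta(\ell)$. Node $p_a$ knows $\alpha(a)$, node $q_b$ knows $\beta(b)$, and all of $R$ knows $\alpha(0)$. Its \textbf{matrix} is
\[
F(a,b)=\alpha(a)+\beta(b)-2w(P_{\le a},Q_{\le b})\qquad(0\le a\le k,\ 1\le b\le\ell).
\]
\end{definition}

\begin{theorem}\label{thm:pp}
Given path-to-path instances in disjoint regions, every region can learn the value and position of a minimum entry of its matrix in $O(\log^3n)$ rounds.
\end{theorem}

We use the Monge property of~\cite{MN20}, written as an identity.

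\begin{fact}\label{fact:monge}
For all rows $a,x$ and columns $b,y$, with $\sigma$ the sign of $(x-a)(y-b)$,
\[
F(x,y)=F(x,b)+F(a,y)-F(a,b)-2\sigma\cdot w(P_{\le x}\sd P_{\le a},\ Q_{\le y}\sd Q_{\le b}).
\]
\end{fact}
\begin{proof}
In $F(x,y)-F(x,b)-F(a,y)+F(a,b)$, the terms $\alpha$ and $\beta$ cancel. An edge $e$ between $p_i$ and $q_j$ contributes $-2w(e)(\mathbf 1[i\le x]-\mathbf 1[i\le a])(\mathbf 1[j\le y]-\mathbf 1[j\le b])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
\textbf{Algorithm.} The minimum of row $0$ is $\alpha(0)+\min\beta$, which $R$ computes and keeps. If $k\ge1$, we search rows $1,\dots,k$ by the following recursion, in which no subproblem has a row $0$.
\begin{enumerate}
\item Let $a=\lceil k/2\rceil$. Compute the row $F(a,\cdot)$ and a column $b$ that minimizes it. Then compute the column $F(\cdot,b)$ and keep its minimum.
\item Form two subproblems. The first has the paths $P_{<a},Q_{<b}$ and the same $\alpha,\beta$. The second has the paths $P_{>a},Q_{>b}$, where $p_x$ gets the number $F(x,b)-F(a,b)$ and $q_y$ gets the number $F(a,y)$.
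\item Discard a subproblem if one of its paths is empty. If no edge joins its two paths, its minimum entry is its smallest $\alpha$ plus its smallest $\beta$, which the current region computes and keeps. Otherwise its two paths together form a region, in which we recurse.
\end{enumerate}
Entries are kept along with their original positions. At the end, the original region takes the smallest one.

\smallskip\noindent\textbf{Correctness analysis.} The matrix of the first subproblem is $F$ restricted to $x<a$, $y<b$. By Fact~\ref{fact:monge}, the matrix of the second is $F$ restricted to $x>a$, $y>b$. Every other entry has $\sigma\le0$, so
\[
F(x,y)\ge F(x,b)+F(a,y)-F(a,b)\ge F(x,b)
\]
by the choice of $b$. Such an entry is therefore no smaller than the one kept in Step~1.

\smallskip\noindent\textbf{Runtime analysis.} To compute row $a$, the region broadcasts $a$ and $\alpha(a)$, each $q_y$ learns $w(q_y,P_{\le a})$ in an edge step, and $Q$ takes prefix sums. Columns are symmetric. Every new $\alpha$ or $\beta$ is an entry of the original matrix or a difference of two entries, so it has $O(\log n)$ bits. The regions on one level of the recursion are disjoint and work simultaneously, so a level takes $O(\log^2n)$ rounds. There are $O(\log n)$ levels because $k$ halves.
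\end{proof}

\section{Path-to-Forest 2-Respecting Min-Cut}\label{sec:pf}

We now let the second edge range over a forest. The first edge ranges over a path, which we describe by the nested sides of its edges.

\begin{definition}\label{def:pf}
A \textbf{path-to-forest instance} consists of a region $R$, a chain of node sets $X_0\subset\dots\subset X_k$ with $k\ge0$, and a set $Y\subseteq R\setminus X_k$, such that:
\begin{enumerate}\setlength\itemsep{0em}
\item $Y$ is a union of subtrees $\dn v$ with $v\ne r$;
\item each $X_a$ is empty or is a side of the parent edge of a node outside $Y$;
\item the sets $p_a=X_a\setminus X_{a-1}$ lie in $R$ and are consecutive links of a descending path, in either order.
\end{enumerate}
The set $X_0$ need not lie in $R$. All of $R$ knows $\cut(X_0)$, the link $p_a$ knows $\cut(X_a)$, and each $y\in Y$ knows $w(y,X_0)$.
\end{definition}

By the first two conditions, $X_a\cup\dn v$ defines a 2-respecting cut for every $a$ and every $v\in Y$. To \textbf{record} a 2-respecting cut means to store its value and its tree edges at some node.

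\begin{theorem}\label{thm:pf}
Let $T$ be $\tau$-light. Given path-to-forest instances in disjoint regions, there is an $O(\log^3n)$-round algorithm with the following guarantee. Whenever an instance has $w(X_a,\dn v)\ge\tau$ for some $a$ and some $v\in Y$, a cut of value at most $\cut(X_a\cup\dn v)$ is recorded.
\end{theorem}
\begin{proof}
\textbf{Algorithm.} Call $v\in Y$ \emph{heavy} if $w(X_k,\dn v)\ge\tau$. An edge step and a subtree sum identify the heavy nodes. Ancestors in $Y$ of heavy nodes are heavy, so the heavy nodes with no heavy child have disjoint subtrees. Each of these subtrees receives weight at least $\tau$ from $X_k$, while $\cut(X_k)<4\tau$. Hence there are at most three such nodes, and $R$ takes them one at a time in order of ID.

For such a node $y$, consider the path from $y$ up to the top of its tree in $T[Y]$. A subtree sum of the indicator of $y$ marks this path. Contract its links to get a path $Q$, read from the bottom, so that $Q_{\le b}=\dn{v_b}$ for its $b$-th node $v_b$. Contract the links $p_a$ to get a path $P$. Apply Theorem~\ref{thm:pp} in $R$ with
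\[
\alpha(a)=\cut(X_a),\qquad\beta(b)=\Cut(v_b)-2w(X_0,\dn{v_b}).
\]
The numbers $\beta(b)$ come from Lemma~\ref{lem:prefix} and one more subtree sum. Since $X_a=X_0\cup P_{\le a}$, equation~\eqref{eq:union} gives $F(a,b)=\cut(X_a\cup\dn{v_b})$. Record the cut of the minimum entry.

\smallskip\noindent\textbf{Correctness analysis.} If $w(X_a,\dn v)\ge\tau$, then $v$ is heavy. It is therefore an ancestor of one of the chosen nodes $y$, or $y$ itself. So $\cut(X_a\cup\dn v)$ is an entry of one of the searched matrices.
\end{proof}

\section{General 2-Respecting Min-Cut}\label{sec:general}

Call distinct nodes $u,v\ne r$ a \textbf{$(\tau,j)$-pair} if
\[
\Cov(u,v)\ge\tau,\qquad|\dn v|\le|\dn u|,\qquad2^j\le|\dn u|<2^{j+1}.
\]
Both nodes then lie in $j$-pieces, and $u$ lies on a spine. An algorithm \textbf{handles} the pair if it records a cut of value at most $\Cut(u,v)$. The next two lemmas handle all such pairs in a light tree.

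\begin{lemma}[Different pieces]\label{lem:between}
If $T$ is $\tau$-light, all $(\tau,j)$-pairs whose nodes lie in different $j$-pieces can be handled in $O(\log^4n)$ rounds.
\end{lemma}
\begin{proof}
\textbf{Algorithm.} Label each $j$-piece by its smallest ID. Do the following for every bit position $i$, every $\sigma\in\{0,1\}$ and every $t\in\{1,2,3\}$. (Separating subtrees by one bit of their labels is a folklore device, also used in~\cite{GZ22}.)
\begin{enumerate}
\item A piece is \emph{red} if its spine is nonempty and bit $i$ of its label is $\sigma$. All other pieces are \emph{blue}.
\item Each blue piece finds the least $z$, if there is one, such that its edges to red pieces with label at most $z$ weigh at least $t\tau$. This is a binary search, with one edge step and one sum over the piece per probe. By minimality, $z$ is the label of an adjacent red piece. The blue piece \emph{joins} that piece.
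\item Each red piece forms a region with the blue pieces that joined it, and these regions are disjoint. Apply Theorem~\ref{thm:pf}. The chain consists of $\emptyset$ and the sets $\dn s$ for the spine nodes $s$ of the red piece, whose cut values are known from Lemma~\ref{lem:one}. The set $Y$ is the union of the blue pieces in the region.
\end{enumerate}

\noindent\textbf{Correctness analysis.} Let $u$ lie in the piece $U$ and $v$ in the piece $U'\ne U$. For some $(i,\sigma)$, the piece $U$ is red and $U'$ is blue. Let $\omega$ be the weight from $U'$ to the red pieces with labels smaller than that of $U$. By~\eqref{eq:cov} and lightness,
\[
w(U,U')\ge w(\dn u,\dn v)\ge\tau\qquad\text{and}\qquad\omega+w(U,U')\le\cut(U')<4\tau.
\]
So the interval $(\omega,\ \omega+w(U,U')]$ contains $t\tau$ for some $t\in\{1,2,3\}$. For this $t$, the piece $U'$ joins $U$. Then $\dn u$ is in the chain and $v\in Y$, so a cut of value at most $\cut(\dn u\cup\dn v)=\Cut(u,v)$ is recorded.
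\end{proof}

\begin{lemma}[The same piece]\label{lem:within}
If $T$ is $\tau$-light, all $(\tau,j)$-pairs whose nodes lie in the same $j$-piece can be handled in $O(\log^4n)$ rounds.
\end{lemma}
\begin{proof}
\textbf{Algorithm.} All pieces with a nonempty spine work simultaneously. Let $s_1,\dots,s_k$ be the spine of a piece, from the top. Put $S_i=\dn{s_i}$ and $S_{k+1}=\emptyset$, so that the links are $L_i=S_i\setminus S_{i+1}$. For numbering only, also put $S_0=S_1$ and $L_0=\emptyset$. This empty link is left out of all paths and chains.

For each $h=0,\dots,\lfloor\log_2n\rfloor$, divide $0,1,\dots,k$ into consecutive intervals of length $2^{h+1}$, the last one possibly shorter. For an interval $x,\dots,z$, let $m=x+2^h$, and skip the interval if $m>z$. Its \emph{upper half} consists of $L_x,\dots,L_{m-1}$, and its \emph{lower half} of $L_m,\dots,L_z$. The two halves form a region, and for fixed $h$ these regions are disjoint. Each region runs three searches.
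\begin{enumerate}
\item[(a)] Contract the links and apply Theorem~\ref{thm:pp} to $P=(L_{m-1},\dots,L_x)$ and $Q=(L_m,\dots,L_z)$. Take $\alpha(a)=\cut(P_{\le a})$ and $\beta(b)=\cut(Q_{\le b})$ from Lemma~\ref{lem:prefix}. By~\eqref{eq:union}, $F(a,b)=\cut(P_{\le a}\cup Q_{\le b})$. A nonempty union of consecutive links defines a 2-respecting cut, and we record the best one found.
\item[(b)] Apply Theorem~\ref{thm:pf} to the chain $V\setminus S_x,\dots,V\setminus S_m$, with $Y$ the non-spine nodes of the lower half.
\item[(c)] Apply Theorem~\ref{thm:pf} to the chain $S_{z+1},\dots,S_m$, with $Y$ the non-spine nodes of the upper half.
\end{enumerate}
The instances in (b) and (c) satisfy Definition~\ref{def:pf}, because the descendants of a non-spine node are non-spine nodes of the same link. Their inputs are also available. The cut value of each nonempty set in a chain is $\Cut(s_i)$ for a spine node in or adjacent to the region. Whether a node lies in $X_0$ is determined by its piece and the index of its link, so an edge step gives $w(y,X_0)$.

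\smallskip\noindent\textbf{Correctness analysis.} Any two indices $0\le i<i'\le k$ are \emph{split} by one of the intervals, meaning that $x\le i<m\le i'\le z$. Indeed, take $h$ to be the highest bit in which they differ. Let $u=s_c$ and $v\in L_d$.
\begin{itemize}
\item Suppose $v=s_d$. Then $c<d$, since $|\dn v|\le|\dn u|$. Split $c-1$ from $d-1$. The set $\dn u\setminus\dn v=L_c\cup\dots\cup L_{d-1}$ is a possibly empty prefix of $P$ together with a nonempty prefix of $Q$. So (a) handles the pair.
\item Suppose $v\ne s_d$ and $c\le d$, so that $\dn v\subset\dn u$. Split $c-1$ from $d$. In (b), the chain contains $X=V\setminus\dn u$, and $v\in Y$.
\item Suppose $v\ne s_d$ and $d<c$, so that $\dn u\cap\dn v=\emptyset$. Split $d$ from $c$. In (c), the chain contains $X=\dn u$, and $v\in Y$.
\end{itemize}
In the last two cases, $w(X,\dn v)=\Cov(u,v)\ge\tau$ by~\eqref{eq:cov}, and $\cut(X\cup\dn v)=\Cut(u,v)$. So Theorem~\ref{thm:pf} handles the pair.
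\end{proof}

It remains to make the tree light and to collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\textbf{Algorithm.} Root $T$ at the node with the smallest ID. Compute and record all values $\Cut(v)$ by Lemma~\ref{lem:one}. For each power of two $\tau\in[1,W]$, contract the parent edge of every node $v$ with $\Cut(v)\ge4\tau$. This gives a graph $G_\tau$ with a spanning tree $T_\tau$. Each surviving tree edge has the same two sides as before, viewed as sets of original nodes. Hence cut and cover values are unchanged, and $T_\tau$ is $\tau$-light. Compute the subtree sizes of $T_\tau$, and run Lemmas~\ref{lem:between} and~\ref{lem:within} on it for every $j$.

Finally, broadcast the best recorded cut. For each of its tree edges, contracting the rest of $T$ tells every node on which side of that edge it lies. This determines the node's side of the cut.

\smallskip\noindent\textbf{Runtime analysis.} There are $O(\log^2n)$ choices of $(\tau,j)$, so the algorithm takes $O(\log^6n)$ rounds.

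\smallskip\noindent\textbf{Correctness analysis.} Every recorded value belongs to an actual cut of $G$ that 2-respects $T$. If some optimal cut has one tree edge, it is recorded at the start. Otherwise the optimum is some $\Cut(u,v)$ that is smaller than both $\Cut(u)$ and $\Cut(v)$. For the $\tau$ of Fact~\ref{fact:scale}, both of its tree edges survive in $T_\tau$. Their lower endpoints in $T_\tau$, ordered by subtree size, form a $(\tau,j)$-pair for some $j$. One of the two lemmas handles this pair.

\smallskip\noindent\textbf{Simulation in CONGEST.} Apply Lemma~\ref{lem:sim} with the deterministic bounds of Theorem~\ref{thm:pa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Theorem~\ref{thm:two}, with the weights of $G$, on each tree of Lemma~\ref{lem:pack}, and output the best cut. This takes $\tO(1)$ Minor-Aggregation rounds and finds a minimum cut w.h.p. Lemma~\ref{lem:sim} and Theorem~\ref{thm:pa} give the five CONGEST bounds. The first two match the lower bound $\widetilde\Omega(\SQ(G))$ of~\cite{HWZ21}, since $\SQ(G)\ge D$.
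\end{proof}

\begin{thebibliography}{99}\small\setlength\itemsep{0em}

\bibitem{BLS20} N.~Bhardwaj, A.~Molina Lovett and B.~Sandlund. A simple algorithm for minimum cuts in near-linear time. SWAT 2020. arXiv:1908.11829.

\bibitem{CV88} R.~Cole and U.~Vishkin. The accelerated centroid decomposition technique for optimal parallel tree evaluation in logarithmic time. \emph{Algorithmica} 3, 1988.

\bibitem{DHNS19} M.~Daga, M.~Henzinger, D.~Nanongkai and T.~Saranurak. Distributed edge connectivity in sublinear time. STOC 2019.

\bibitem{DS12} A.~Das Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg and R.~Wattenhofer. Distributed verification and hardness of distributed approximation. \emph{SIAM J. Comput.} 41(5), 2012.

\bibitem{DEMN21} M.~Dory, Y.~Efron, S.~Mukhopadhyay and D.~Nanongkai. Distributed weighted min-cut in nearly-optimal time. STOC 2021. arXiv:2004.09129.

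\bibitem{GMW20} P.~Gawrychowski, S.~Mozes and O.~Weimann. Minimum cut in $O(m\log^2n)$ time. ICALP 2020. arXiv:1911.01145.

\bibitem{GMW21} P.~Gawrychowski, S.~Mozes and O.~Weimann. A note on a recent algorithm for minimum cut. SOSA 2021. arXiv:2008.02060.

\bibitem{GH16} M.~Ghaffari and B.~Haeupler. Distributed algorithms for planar networks II: Low-congestion shortcuts, MST, and min-cut. SODA 2016.

\bibitem{GH21} M.~Ghaffari and B.~Haeupler. Low-congestion shortcuts for graphs excluding dense minors. PODC 2021. arXiv:2008.03091.

\bibitem{GK13} M.~Ghaffari and F.~Kuhn. Distributed minimum cut approximation. DISC 2013.

\bibitem{GKS17} M.~Ghaffari, F.~Kuhn and H.-H.~Su. Distributed MST and routing in almost mixing time. PODC 2017.

\bibitem{GL18} M.~Ghaffari and J.~Li. New distributed algorithms in almost mixing time via transformations from parallel algorithms. DISC 2018. arXiv:1805.04764.

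\bibitem{GNT20} M.~Ghaffari, K.~Nowicki and M.~Thorup. Faster algorithms for edge connectivity via random 2-out contractions. SODA 2020.

\bibitem{GZ22} M.~Ghaffari and G.~Zuzic. Universally-optimal distributed exact min-cut. PODC 2022. arXiv:2205.14967.

\bibitem{GH26} I.~Gholami and M.~Hajiaghayi. Linear minimum cut and near-linear single-source shortest paths. Preprint, arXiv:2611.34911.

\bibitem{HHW18} B.~Haeupler, D.~E.~Hershkowitz and D.~Wajc. Round- and message-optimal distributed graph algorithms. PODC 2018. arXiv:1801.05127.

\bibitem{HRG22} B.~Haeupler, H.~R\"acke and M.~Ghaffari. Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality. STOC 2022.

\bibitem{HWZ21} B.~Haeupler, D.~Wajc and G.~Zuzic. Universally-optimal distributed algorithms for known topologies. STOC 2021. arXiv:2104.03932.

\bibitem{Kar99} D.~R.~Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.} 24(2), 1999.

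\bibitem{Kar00} D.~R.~Karger. Minimum cuts in near-linear time. \emph{J. ACM} 47(1), 2000.

\bibitem{MR85} G.~L.~Miller and J.~H.~Reif. Parallel tree contraction and its application. FOCS 1985.

\bibitem{MN20} S.~Mukhopadhyay and D.~Nanongkai. Weighted min-cut: Sequential, cut-query and streaming algorithms. STOC 2020. arXiv:1911.01651.

\bibitem{NS14} D.~Nanongkai and H.-H.~Su. Almost-tight distributed minimum cut algorithms. DISC 2014.

\bibitem{NM26} \emph{Near-minimum cuts and minimum cuts in weighted graphs: Structure and deterministic linear-time algorithms.} Preprint, arXiv:2612.41440.

\bibitem{PST95} S.~A.~Plotkin, D.~B.~Shmoys and \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Math. Oper. Res.} 20(2), 1995.

\bibitem{TK00} M.~Thorup and D.~R.~Karger. Dynamic graph algorithms with applications. SWAT 2000.

\bibitem{ZGYHS22} G.~Zuzic, G.~Goranci, M.~Ye, B.~Haeupler and X.~Sun. Universally-optimal distributed shortest paths and transshipment via graph-based $\ell_1$-oblivious routing. SODA 2022. arXiv:2110.15944.

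\end{thebibliography}

\appendix
\section{Deterministic Primitives}\label{app}

Subtree sums and the simulation in CONGEST are known primitives~\cite{ZGYHS22,GZ22}. We prove the versions that we need. As in those papers, we repeatedly merge stars, in the spirit of parallel tree contraction~\cite{MR85}. Two things keep the proofs short: one bit of the IDs breaks enough symmetry, and sums can be subtracted.

Consider a graph whose nodes have distinct IDs of $B=O(\log n)$ bits. In a \textbf{merging step}, every non-isolated node \emph{picks} its neighbor with the smallest ID. For a bit position $i$ and a value $\sigma\in\{0,1\}$, a node is a \emph{joiner} if bit $i$ of its ID is $\sigma$ and bit $i$ of its pick's ID is not. We choose the pair $(i,\sigma)$ with the most joiners and merge every joiner into its pick, which keeps its ID.

\begin{fact}\label{fact:merge}
The pick of a joiner is not a joiner. After $O(\log^2n)$ merging steps, every component is a single node.
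\end{fact}
\begin{proof}
The first claim holds by definition. Every non-isolated node is a joiner for at least one of the $2B$ pairs. So each step removes at least a $1/(2B)$ fraction of the non-isolated nodes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
We show how each forest edge learns the sums over its two sides within its tree. This suffices, since a run on the indicator of the roots tells each edge which side is the upper one.

First, every tree computes its total. Then we apply merging steps to the forest until no edge is left, adding up the numbers of merged nodes. A step takes $O(1)$ rounds on the current contracted graph: an edge step finds the picks, and one sum over all of $G$ gives the $2B$ counts.

Now undo the steps in reverse order. When a step is undone, the edges that survived it already know their two sums. Let $e$ be the edge along which a joiner $u$ merged in this step. By Fact~\ref{fact:merge}, all other forest edges at $u$ survived the step. The sum on $u$'s side of $e$ is the number held by $u$ plus the sums on the far sides of these other edges, and an edge step computes it. The sum on the other side of $e$ is the total minus this sum.
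\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Each edge is simulated by its endpoint with the smaller ID. We first give every supernode a leader. Start with singleton parts, and apply merging steps to the graph of the edges that are to be contracted. The ID of a part is that of its leader.

In one step, neighbors exchange the IDs of their parts, and a part-wise minimum gives each part its pick. The leaders then supply the $2B$ counts, which are summed over the single part $V$. Finally, the nodes of each joiner adopt the ID of its pick. Parts stay connected, and after $O(\log^2n)$ steps they are the supernodes.

The consensus step is now one part-wise aggregation per coordinate. For the aggregation step, neighbors exchange the results, and each edge hands its two values to its endpoints. Each node combines the values that it received, and one more part-wise aggregation per coordinate completes the round.
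\end{proof}

\end{document}
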